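\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, enumerate, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Var}{\boldsymbol{\mathcal{V}}}
\newcommand{\plac}{\mathsf{plac}}
\newcommand{\styl}{\mathsf{styl}}
\newcommand{\dec}{\mathrm{dec}}

\title[Optimal Dimensions for the Stylic Monoid]{Optimal Tropical Dimensions and Plactic Ranks for the Stylic Monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

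\begin{document}
\maketitle

\begin{abstract}
Aird and Ribeiro embedded the stylic monoid of rank $n$ in the unitriangular tropical matrices of size $n+1$, and used this to find its identities. We determine how far this size can be lowered, both for embeddings and for identities. The least dimension of a faithful tropical representation, triangular or not, is $n$ for $n \leq 3$ and $n+1$ for $n \geq 4$. For identities, the size can be halved: the stylic monoid of rank $n$ lies in the variety generated by the $r \times r$ upper triangular tropical matrices if and only if $n \leq 2r-1$. We prove that the same inequality decides whether it lies in the variety generated by the plactic monoid of rank $r$. This replaces a bound exponential in $r^2$ by the exact value, and answers a question of Aird and Ribeiro.
\end{abstract}

\section{Introduction}

A standard way to find identities of a monoid is to embed it in a monoid of matrices whose identities are better understood. The smaller the matrices, the more identities one obtains, so two optimization problems arise. One is to find the least size of matrices in which the monoid embeds. The other is to find the least size for which it satisfies every identity of the matrix monoid, that is, for which it lies in the variety that the matrix monoid generates.

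The tropical semiring $\T$ is well suited to this method, because the monoid $UT_r(\T)$ of upper triangular $r \times r$ tropical matrices satisfies non-trivial identities for every $r$ \cite{izhakian,okninski,taylor}. Daviaud, Johnson and Kambites \cite{djk} described these identities, and proved that $UT_2(\T)$ generates the same variety as the bicyclic monoid. Johnson and Fenner \cite{fenner} showed that the identities of the unitriangular monoid $U_{n+1}(\T)$ form the set $J_n$ of identities whose two sides have the same subsequences of length at most $n$. A recent account of identities of triangular matrices is given in \cite{hlv}.

The plactic monoid $\plac_r$ is the monoid of semistandard Young tableaux with entries at most $r$. Cain \textit{et al} \cite{cain} showed that its non-trivial identities have length greater than $r$. Johnson and Kambites \cite{jk} represented it faithfully over $\T$, and placed its variety between those of $UT_r(\T)$ and $UT_{\lfloor r^2/4 \rfloor+1}(\T)$. Aird \cite{aird} then found an identity of $\plac_r$ which fails in $UT_{r+1}(\T)$. The varieties of $\plac_r$ and $UT_r(\T)$ coincide for $r \leq 3$, and whether they do so in general is an open problem (see \cite{grammic}).

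The stylic monoid $\styl_n$ of Abram and Reutenauer \cite{abram} is the finite quotient of $\plac_n$ in which the generators become idempotent. Aird and Ribeiro \cite{ar} embedded it in $U_{n+1}(\T)$, and proved that its equational theory is $J_n$. The latter result was found independently by Volkov \cite{volkov}. Aird and Ribeiro also asked which stylic monoids lie in the variety of a given plactic monoid. They showed that the variety of $\plac_2$ contains $\styl_3$ but not $\styl_6$, leaving ranks $4$ and $5$ open, and that the variety of $\plac_r$ does not contain $\styl_n$ when
\begin{equation}\label{eq:old}
n = 2\left(2^{\lfloor r^2/4 \rfloor} + \lfloor r^2/4 \rfloor\right)
\end{equation}
\cite[Corollaries~4.8 and~4.9]{ar}. Later work on $\styl_n$ has dealt with its algebra \cite{quivers}, with other power quotients of the plactic monoid \cite{power}, and with its relation to the Catalan monoid \cite{stein}. We know of no improvement of the dimension $n+1$ or of the bound \eqref{eq:old}.

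Here we solve both optimization problems for $\styl_n$, and answer the question on plactic monoids in every rank. Section~\ref{sec:background} fixes notation and states the results we quote. In Section~\ref{sec:dimension}, we prove that the least dimension of a faithful tropical representation of $\styl_n$ is $n$ for $n \leq 3$ and $n+1$ for $n \geq 4$ (Theorem~\ref{thm:dimension}). In Section~\ref{sec:triangular}, we show that $\styl_n$ already satisfies all identities of the upper triangular tropical matrices of size $\lfloor n/2 \rfloor+1$, and that this size is optimal (Theorem~\ref{thm:triangular}). Section~\ref{sec:plactic} contains our main result (Theorem~\ref{thm:main}): writing $\Var(M)$ for the variety generated by $M$,
\[
\styl_n \in \Var(\plac_r) \iff \styl_n \in \Var(UT_r(\T)) \iff n \leq 2r-1 .
\]
Thus, \eqref{eq:old} can be replaced by $n=2r$, and by nothing smaller.

Two of our tools are borrowed. The idea of moving the transitions of a tropical path to a repeated factor, on the left or on the right, underlies the identities in \cite{izhakian,okninski,taylor,aird}. The description of plactic invariants as degrees of minors is familiar from the geometric Robinson--Schensted--Knuth correspondence \cite{noumi}. The step we believe to be new is to differentiate these minors. This replaces the representation of \cite{jk}, whose paths can make $\lfloor r^2/4 \rfloor$ transitions, by conjugation of strictly upper triangular $r \times r$ matrices, where only $r-1$ superdiagonals have to be cleared.

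\section{Background}\label{sec:background}

Throughout, $\N = \{1,2,\dots\}$, and $[a,b]$ is the set of integers $i$ with $a \leq i \leq b$.

\subsection{Words}

The free monoid on an alphabet $\Sigma$ is $\Sigma^*$, and $\varepsilon$ is its identity. We write $|w|$ for the length of a word $w$, and $|w|_a$ for the number of occurrences of the letter $a$ in it. Two words $u,v$ have the same \emph{content} if $|u|_a = |v|_a$ for all $a$. A \emph{subsequence} of $w$ is a word obtained by deleting letters from $w$, and we say that $w$ \emph{contains} its subsequences. A \emph{factor} is a subsequence made of consecutive letters.

\subsection{Identities and varieties}

An \emph{identity} $u \approx v$ is a pair of words over an alphabet of variables. It \emph{holds} in a monoid $M$ if $u$ and $v$ have the same image under every morphism to $M$; such morphisms are called \emph{evaluations}. The variety $\Var(M)$ generated by $M$ consists of the monoids which satisfy every identity of $M$. For $n \in \N$, the set $J_n$ consists of all identities $u \approx v$ such that $u$ and $v$ contain the same words of length at most $n$.

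\subsection{Semirings and matrix semigroups}

The \emph{tropical semiring} $\T$ is $\R \cup \{-\infty\}$, with $\max$ as its addition and $+$ as its multiplication. The Boolean semiring $\B = \{0,1\}$ embeds in it by $0 \mapsto -\infty$ and $1 \mapsto 0$. We write $M_d(\T)$ for the monoid of all $d \times d$ tropical matrices, $UT_d(\T)$ for the submonoid of those with $-\infty$ below the diagonal, and $U_d(\T)$ for those members of $UT_d(\T)$ with $0$ on the diagonal. On upper (or lower) triangular matrices, restricting rows and columns to an interval of indices is a morphism.

A \emph{representation of dimension $d$} is a semigroup morphism to $M_d(\T)$, not required to preserve the identity element. It is \emph{faithful} if it is injective. Suppose each letter $x$ of an alphabet is assigned a matrix $\rho(x) \in M_d(\T)$. We call the indices $1,\dots,d$ \emph{states}, and regard a finite entry $\rho(x)_{i,j}$ as an edge from $i$ to $j$, with label $x$ and weight $\rho(x)_{i,j}$. For a non-empty word $w$, the entry $\rho(w)_{i,j}$ is then the greatest weight of a path from $i$ to $j$ labelled $w$, or $-\infty$ if there is none.

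\subsection{The plactic and stylic monoids}

Let $\cA_n = \{1 < \dots < n\}$. The \emph{plactic monoid} $\plac_n$ is generated by $\cA_n$, subject to the Knuth relations
\[
acb = cab \quad (a \leq b < c), \qquad bac = bca \quad (a < b \leq c).
\]
Adding the relations $a^2 = a$, for $a \in \cA_n$, gives the \emph{stylic monoid} $\styl_n$, whose order is the $(n+1)$-th Bell number \cite{abram}. We write $u \equiv v$ when $u,v \in \cA_n^*$ are equal in $\styl_n$. For an interval $I \subseteq \cA_n$, let $\dec_I(w)$ be the greatest length of a strictly decreasing subsequence of $w$ with letters in $I$.

\begin{theorem}[{\cite[Lemma~3.1, Theorem~3.5 and Corollary~4.2]{ar}}]\label{thm:ar}
Let $n \in \N$.
\begin{enumerate}[\upshape (i)]
\item The monoid $\styl_n$ embeds in $U_{n+1}(\T)$. Moreover, $u \equiv v$ if and only if $\dec_I(u) = \dec_I(v)$ for all intervals $I \subseteq \cA_n$.
\item The identities of $\styl_n$ are exactly those in $J_n$.
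\end{enumerate}
\end{theorem}

By (i), strictly decreasing words represent idempotents, and $xyx \equiv yxy \equiv yx$ for letters $x<y$. Also, all words containing $n \cdots 21$ represent the same element, which is the zero of $\styl_n$.

For $P,Q \subseteq \cA_r$, write $P \leq Q$ if $|P| = |Q|$ and, for each $i$, the $i$-th smallest element of $P$ is at most that of $Q$. Define tropical matrices indexed by the subsets of $\cA_r$ as follows. If $P \not\leq Q$, put $\kappa(\varepsilon)_{P,Q} = \kappa(a)_{P,Q} = -\infty$ for all $a \in \cA_r$. If $P \leq Q$, put $\kappa(\varepsilon)_{P,Q} = 0$ and
\[
\kappa(a)_{P,Q} = \begin{cases} 1 & \text{if } a \in S \text{ for some } S \text{ with } P \leq S \leq Q, \\ 0 & \text{otherwise.} \end{cases}
\]

\begin{theorem}[{\cite[Theorem~2.8 and Section~4]{jk}}]\label{thm:jk}
Let $r \in \N$.
\begin{enumerate}[\upshape (i)]
\item The map $\kappa$ extends to a faithful representation of $\plac_r$.
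\item Every identity of $\plac_r$ holds in $UT_r(\T)$.
\end{enumerate}
\end{theorem}

\section{Smallest Tropical Representations of the Stylic Monoid}\label{sec:dimension}

We begin by showing that a faithful representation of $\styl_n$ of dimension at most $n$ has a very rigid form. Let $n \geq 2$, let $\omega = n \cdots 21$, and let $\omega_i$ be $\omega$ with the letter $i$ deleted. Call a word \emph{almost zero} if it contains $\omega_1$ and $\omega_n$, but not $\omega$. For such a word, $\dec_I$ equals $|I|$ on every proper interval $I$, and equals $n-1$ on $\cA_n$. Hence, all almost zero words represent the same non-zero element $\nu$ of $\styl_n$.

\begin{lemma}\label{lem:form}
Let $n \geq 2$, and let $\rho$ be a faithful representation of $\styl_n$ of dimension $d \leq n$. Then $d = n$, and the states can be numbered so that:
\begin{enumerate}[\upshape (i)]
\item there is no edge from $i$ to $j$ when $i<j$;
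\item for $x \in \cA_n$, the entry $\rho(x)_{i,i}$ is $-\infty$ if $x=i$, and $0$ otherwise;
\item for each $k<n$, there is an edge from $k+1$ to $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\rho$ has finite image, no closed path has positive weight. Choose states $p,q$ with $\rho(\nu)_{p,q} \neq \rho(\omega)_{p,q}$.

Suppose that $\rho(\omega)_{p,q}$ is the larger entry, and take a heaviest path from $p$ to $q$ labelled $\omega_n \omega \omega_1$. The part labelled by the middle factor has $n \geq d$ edges, so it includes a non-empty closed subpath. Deleting this subpath does not lower the weight. The new label is almost zero, because $\omega_n$ has no letter $n$ and $\omega_1$ has no letter $1$. This is a contradiction, so $\rho(\nu)_{p,q} > \rho(\omega)_{p,q}$.

Every word $\omega_n^{h_n} \cdots \omega_1^{h_1}$, with all $h_i \geq 1$, is almost zero. Indeed, by descending induction on $i$, an occurrence of $\omega$ would have to take its letter $i$ from a factor $\omega_j$ with $j<i$, which is impossible for $i=1$. Let $\gamma$ be a heaviest path from $p$ to $q$ labelled $\omega_n^{d+1} \cdots \omega_1^{d+1}$. For each $i$, the part labelled $\omega_i^{d+1}$ includes a closed subpath, at some state $c_i$, labelled $\omega_i^m$ with $1 \leq m \leq d$. This subpath has weight $0$, since otherwise deleting it would give a heavier path with an almost zero label. As $\omega_i$ is idempotent, $\rho(\omega_i)_{c_i,c_i} = 0$.

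No closed path at $c_i$ of weight $0$ has a label in which every letter occurs. Otherwise, inserting $n$ copies of it into $\gamma$ would give a label containing $\omega$, and hence $\rho(\omega)_{p,q} \geq \rho(\nu)_{p,q}$. Since every letter occurs in $\omega_i \omega_j$ for $i \neq j$, the states $c_1,\dots,c_n$ are distinct. Thus $d=n$, and we may number the states so that $c_i = i$.

It also follows that every closed path labelled by a power of $\omega$ has negative weight. So, the entries of $\rho(\omega)^h$ tend to $-\infty$ as $h$ grows. As $\rho(\omega)$ is idempotent, all its entries are $-\infty$, and therefore no closed path at all has every letter in its label. Consequently, two distinct states $i,j$ never lie on a common closed path, since we could insert into it closed paths labelled $\omega_i$ and $\omega_j$. As $\gamma$ visits $n,\dots,1$ in this order, we obtain (i), and then (iii). By (i), the diagonal entries are multiplicative, so they are $0$ or $-\infty$. Now (ii) follows from $\rho(\omega_i)_{i,i} = 0$ and $\rho(\omega)_{i,i} = -\infty$.
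\end{proof}

In the next two lemmas, $\rho$ is as in Lemma~\ref{lem:form}, and we abbreviate
\[
[w]_{i,j} = \rho(w)_{i,j}, \qquad a_k(x) = [x]_{k+1,k}.
\]
By (iii), after conjugating by a diagonal matrix, we may assume that $\max_{x \in \cA_n} a_k(x) = 0$ for each $k<n$. Notice that a path can stay at the state $i$, at no cost, on every letter except $i$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}[\upshape (i)]
\item Every edge has weight at most $0$.
\item If $y \in \{k,k+1\}$ and $x \notin \{k,k+1\}$, then $a_k(x) \leq a_k(y)$. In particular, $\max(a_k(k), a_k(k+1)) = 0$.
\item Let $w,w'$ be non-empty words over an interval $I \subseteq \cA_n$. If $[w]_{i,j} = [w']_{i,j}$ for all $i,j \in I$, then $w \equiv w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We bound $[x]_{i,j}$ by induction on $i-j$, the cases $i-j \leq 1$ being known. Let $i-j \geq 2$. The words $\omega_i \, x \, \omega_j$ and $\omega_i \, i \, j \, \omega_j$ both contain $\omega_i$ and $\omega_j$, and neither contains $i, i-1, \dots, j$. So, for both, $\dec_I$ is $|I|-1$ if $i,j \in I$, and $|I|$ otherwise. Hence,
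\[
[x]_{i,j} \leq [\omega_i \, x \, \omega_j]_{i,j} = [\omega_i \, i \, j \, \omega_j]_{i,j}.
\]
A path from $i$ to $j$ labelled by the last word leaves $i$ no later than the displayed letter $i$, and enters $j$ no earlier than the displayed letter $j$. It therefore uses no edge from $i$ to $j$, and has weight at most $0$ by induction.

(ii) A path from $k+1$ to $k$ labelled $yxy$ must change state on the first letter if $y=k+1$, and on the last letter if $y=k$. Thus, $[yxy]_{k+1,k} = a_k(y)$. A path labelled $xyx$ may change state at the same position, so $[xyx]_{k+1,k} \geq a_k(x)$. The claim follows from $xyx \equiv yxy$.

(iii) Let $I = [s,t]$, and let $e = n \cdots (t+1)$ and $f = (s-1) \cdots 1$, either of which may be empty. If $t<n$, the restriction of $\rho(e)$ to the states greater than $t$ is idempotent and triangular, with $-\infty$ on the diagonal, so all its entries are $-\infty$. Hence, every path labelled $e$ ends at a state at most $t$. Likewise, every path labelled $f$ starts at a state at least $s$. It follows that $\rho(ewf)$ depends on $\rho(w)$ only through the entries indexed by $I$, and so $ewf \equiv ew'f$. Comparing $\dec_{I'}$ on the intervals $I' \subseteq I$ gives $w \equiv w'$.
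\end{proof}

\begin{lemma}\label{lem:rigid}
If $n \geq 3$, then $a_k(k) = a_k(k+1) = 0$ for all $k<n$.
\end{lemma}

\begin{proof}
We show that $a_1(1) = a_1(2) = a_2(2) = a_2(3) = 0$. The argument applies to any three consecutive letters and states, so this is enough.

By Lemma~\ref{lem:basic}(ii), both $w=13$ and $w=31$ satisfy $[w]_{3,2} = a_2(3)$ and $[w]_{2,1} = a_1(1)$. They also have the same diagonal entries. As $13 \not\equiv 31$, Lemma~\ref{lem:basic}(iii) gives $[13]_{3,1} \neq [31]_{3,1}$. Let $\mu$ be the larger of these two entries. Then $\mu$ is finite, and
\begin{equation}\label{eq:mu1}
\mu \geq [31]_{3,1} = a_2(3) + a_1(1).
\end{equation}
For $w \in \{13,31\}$, we have
\begin{align*}
[2w]_{3,1} &= \max\bigl([w]_{3,1},\ a_2(2)+a_1(1)\bigr), \\
[w2]_{3,1} &= \max\bigl([w]_{3,1},\ a_2(3)+a_1(2)\bigr).
\end{align*}
The Knuth relations $213 \equiv 231$ and $132 \equiv 312$ therefore force
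\begin{equation}\label{eq:mu2}
\mu \leq a_2(2)+a_1(1) \qquad \text{and} \qquad \mu \leq a_2(3)+a_1(2).
\end{equation}
All four terms are thus finite, and \eqref{eq:mu1} gives $a_2(3) \leq a_2(2)$ and $a_1(1) \leq a_1(2)$. By Lemma~\ref{lem:basic}(ii), $a_2(2) = a_1(2) = 0$.

It follows that $[232]_{3,1} \geq 0$ and $[212]_{3,1} \geq 0$. On the other hand, $[3]_{3,1}$ and $[1]_{3,1}$ are both at most $[13]_{3,1} \leq \mu$, and $\mu \leq \min(a_1(1), a_2(3))$ by \eqref{eq:mu2}. Hence,
\begin{align*}
[32]_{3,1} &= \max\bigl(a_2(3),\ [3]_{3,1}\bigr) = a_2(3), \\
[21]_{3,1} &= \max\bigl(a_1(1),\ [1]_{3,1}\bigr) = a_1(1).
\end{align*}
Since $232 \equiv 32$ and $212 \equiv 21$, we conclude that $a_2(3) = a_1(1) = 0$.
\end{proof}

In small ranks, representations of this form do exist.

\begin{proposition}\label{prop:small}
For $n \leq 3$, the monoid $\styl_n$ embeds in the monoid of upper triangular $n \times n$ Boolean matrices.
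\end{proposition}

\begin{proof}
Over $\B$, let
\[
1 \mapsto \begin{bmatrix} 1&0&0\\0&1&1\\0&0&0 \end{bmatrix}, \qquad
2 \mapsto \begin{bmatrix} 1&1&1\\0&0&1\\0&0&1 \end{bmatrix}, \qquad
3 \mapsto \begin{bmatrix} 0&1&0\\0&1&0\\0&0&1 \end{bmatrix}.
\]
Direct multiplication shows that these matrices satisfy $x^2=x$, $xyx=yxy=yx$ for $x<y$, $132=312$ and $213=231$, and hence all relations of $\styl_3$. Listing the entries on and above the diagonal, row by row, we obtain the following images:
\[
\begin{array}{rl@{\qquad}rl@{\qquad}rl}
\varepsilon: & 100|10|1 & 21: & 111|00|0 & 123: & 011|01|0 \\
1: & 100|11|0 & 13: & 010|11|0 & 213: & 011|00|0 \\
2: & 111|01|1 & 31: & 011|11|0 & 132: & 001|01|0 \\
3: & 010|10|1 & 23: & 011|01|1 & 2132: & 001|00|0 \\
12: & 111|01|0 & 32: & 001|01|1 & 321: & 000|00|0
\end{array}
\]
They are distinct and $|\styl_3| = 15$, so the representation is faithful. The table also shows that, for $n \leq 2$, the lower right $n \times n$ block separates the elements of $\styl_n$.
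\end{proof}

\begin{theorem}\label{thm:dimension}
The least $d$ such that $\styl_n$ embeds in $M_d(\T)$ is $n$ if $n \leq 3$, and $n+1$ if $n \geq 4$.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:ar}(i), Lemma~\ref{lem:form} and Proposition~\ref{prop:small}, it remains to rule out $d=n$ for $n \geq 4$. Suppose that such a representation exists, normalized as above. By Lemma~\ref{lem:rigid}, there are edges of weight $0$
\[
4 \xrightarrow{\ 4\ } 3, \qquad 3 \xrightarrow{\ 2\ } 2, \qquad 2 \xrightarrow{\ 2\ } 1, \qquad 2 \xrightarrow{\ 1\ } 1 .
\]
Consider $w = 421$ and $w' = 21422$ on the states $[1,4]$. They use the same letters, so their diagonal entries agree. Each contains $21$, so $[w]_{2,1} = [w']_{2,1} = -\infty$. For each other pair $i>j$ in $[1,4]$, the displayed edges and the loops give paths of weight $0$ from $i$ to $j$. For $w$, use the letters $4,2,1$ to leave the states $4,3,2$, as needed; for $w'$, use its last three letters $4,2,2$. By Lemma~\ref{lem:basic}(i), $[w]_{i,j} = [w']_{i,j} = 0$ for these pairs. Now Lemma~\ref{lem:basic}(iii) gives $w \equiv w'$, which is false, since $\dec_{[1,4]}(w) = 3$ and $\dec_{[1,4]}(w') = 2$.
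\end{proof}

For comparison, the Catalan monoid with $n$ generators, which is a quotient of $\styl_n$, embeds in the triangular $n \times n$ Boolean matrices for every $n$ (see \cite{catalan}).

\section{Identities of the stylic monoid and of triangular tropical matrices}\label{sec:triangular}

Although the dimension $n+1$ cannot be lowered for embeddings when $n \geq 4$, much smaller matrices suffice for identities. The reason is that a subsequence can be searched for from both ends of a word at once.

\begin{proposition}\label{prop:lower}
Every identity of $UT_r(\T)$ belongs to $J_{2r-1}$.
\end{proposition}

\begin{proof}
Let $u \approx v$ hold in $UT_r(\T)$. It then holds in $UT_1(\T)$, so $u$ and $v$ have the same content. For a variable $a$ and words $p,w$, let $f_{p,a}(w)$ be the number of occurrences of $a$ in the shortest prefix of $w$ which contains $p$, or in all of $w$ if there is no such prefix. Define $f'_{p,a}(w)$ in the same way, using suffixes.

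Let $p = p_1 \cdots p_m$, with $m<r$. Define an evaluation $\psi$ in $UT_{m+1}(\T)$ by giving each row of $\psi(x)$ exactly one finite entry. In row $i \leq m$, this entry is in column $i+1$ if $x = p_i$, and in column $i$ otherwise; its value is $1$ if $x=a$, and $0$ otherwise. In the last row, it is a $0$ on the diagonal. The only finite entry in the first row of $\psi(w)$ is then $f_{p,a}(w)$. Hence, $f_{p,a}(u) = f_{p,a}(v)$. Reflection in the antidiagonal is an anti-automorphism of $UT_r(\T)$, so also $f'_{p,a}(u) = f'_{p,a}(v)$.

Any non-empty word of length at most $2r-1$ can be written as $paq$, with $|p|,|q|<r$. The occurrences of $a$ in $w$ which are preceded by a subsequence $p$ are all but the first $f_{p,a}(w)$. Those which are followed by a subsequence $q$ are all but the last $f'_{q,a}(w)$. Thus, $w$ contains $paq$ if and only if
\[
f_{p,a}(w) + f'_{q,a}(w) < |w|_a ,
\]
and this condition is the same for $w=u$ and $w=v$.
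\end{proof}

We now construct identities which show that $2r-1$ is best possible. Fix $N \in \N$ and distinct variables $x_1,y_1,x_2,y_2,\dots$. Let $u_1 = x_1y_1$ and $v_1 = y_1x_1$. For $j \geq 1$, let $z_j = y_{j+1}x_{j+1}$ and
\begin{equation}\label{eq:words}
\begin{aligned}
u_{j+1} &= v_j^N u_j^N \; z_j \; u_j \; z_j \; u_j^N v_j^N, \\
v_{j+1} &= v_j^N u_j^N \; z_j \; v_j \; z_j \; u_j^N v_j^N.
\end{aligned}
\end{equation}
We call the factor between the two occurrences of $z_j$ \emph{central}. Iterating, $u_r$ has nested central factors $u_1,\dots,u_r$, and similarly for $v_r$. The words $u_r$ and $v_r$ differ only in the order of their two middle letters.

\begin{lemma}\label{lem:subsequence}
The word $x_r \cdots x_1 y_1 \cdots y_r$ is a subsequence of $u_r$, but not of $v_r$. Hence, $u_r \approx v_r$ does not belong to $J_{2r}$.
\end{lemma}

\begin{proof}
This is clear for $r=1$. In each of $u_{j+1}$ and $v_{j+1}$, there is exactly one occurrence of the subsequence $x_{j+1}y_{j+1}$, and its two letters enclose precisely the central factor. The result follows by induction.
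\end{proof}

\begin{proposition}\label{prop:upper}
For all $N,r \in \N$, the identity $u_r \approx v_r$ holds in $UT_r(\T)$.
\end{proposition}

\begin{proof}
The monoid $UT_1(\T)$ is commutative. Assume the result for $r$, let $\{w,w'\} = \{u_r,v_r\}$, and write the two words of index $r+1$ as $LwR$ and $Lw'R$, with $w$ and $w'$ central. Fix an evaluation in $UT_{r+1}(\T)$ and a path labelled $LwR$. It suffices to find a path labelled $Lw'R$, with the same endpoints, which is at least as heavy.

Unless the part labelled $w$ goes from $1$ to $r+1$, it stays within $r$ consecutive states, and we can replace it using the induction hypothesis. So, suppose that it goes from $1$ to $r+1$. Then, the path stays at $1$ along $L$, and at $r+1$ along $R$. Every variable occurs in both $L$ and $R$, so all loops at these two states have finite weight. By \eqref{eq:words}, we can write $L = L_1 w L_2$ and $R = R_2 w R_1$, where $L_2$ and $R_2$ have the same content. We obtain two paths labelled $Lw'R$ by making the same passage from $1$ to $r+1$ in the copy of $w$ in $L$, or in the copy in $R$. Their weights differ from the original one by $\delta$ and $-\delta$, where $\delta$ is the weight of the loops labelled $L_2w$ at $r+1$ minus their weight at $1$. One of these paths is as required.
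\end{proof}

\begin{theorem}\label{thm:triangular}
For $n,r \in \N$, we have $\styl_n \in \Var(UT_r(\T))$ if and only if $n \leq 2r-1$.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:ar}(ii) with Proposition~\ref{prop:lower} when $n \leq 2r-1$, and with Lemma~\ref{lem:subsequence} and Proposition~\ref{prop:upper} when $n \geq 2r$.
\end{proof}

For example, taking $N=1$ and $r=2$ and renaming the variables, we obtain
\[
yx\,xy\;ts\;xy\;ts\;xy\,yx \approx yx\,xy\;ts\;yx\;ts\;xy\,yx .
\]
This identity holds in $UT_2(\T)$, and thus in the bicyclic monoid and in $\plac_2$. Only its left-hand side contains $sxyt$, so it fails in $\styl_4$ and $\styl_5$. This settles the two cases left open in \cite{ar}.

\section{Identities of the stylic monoid and of the plactic monoid}\label{sec:plactic}

An identity of $UT_r(\T)$ is not known to hold in $\plac_r$ when $r \geq 4$. We show that $u_r \approx v_r$ does hold there, once $N$ is large enough. Fix $r \geq 2$, and put
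\[
K = \lfloor r^2/4 \rfloor, \qquad N = (r-1)(K+2).
\]

We first break the matrices $\kappa(a)$ into elementary factors. A \emph{step} is a pair $(g,\lambda)$, with $g \in [1,r-1]$ and $\lambda = (\lambda(1),\dots,\lambda(r)) \in \R^r$. A \emph{network} is a non-empty word $\pi = (g_1,\lambda_1) \cdots (g_m,\lambda_m)$ whose letters are steps. A \emph{route} through $\pi$ from $P$ to $Q$ is a sequence $P = S_0, S_1, \dots, S_m = Q$ of subsets of $\cA_r$ such that, at each \emph{time} $t \in [1,m]$, either $S_t = S_{t-1}$, or
\[
g_t \in S_{t-1}, \qquad g_t+1 \notin S_{t-1}, \qquad S_t = (S_{t-1} \setminus \{g_t\}) \cup \{g_t+1\}.
\]
In the second case, we say that the route \emph{moves} at time $t$. The \emph{weight} of the route is $\sum_{t=1}^m \sum_{i \in S_t} \lambda_t(i)$. Each move increases the sum of the elements of the set by $1$, so a route has at most $|P|(r-|P|) \leq K$ moves.

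Let $T(\pi)_{P,Q}$ be the greatest weight of a route from $P$ to $Q$, or $-\infty$ if there is none. Then, $T$ is a morphism from networks, under concatenation, to tropical matrices.

\begin{lemma}\label{lem:networks}
For each $w \in \cA_r^*$, there is a network $\pi$ with $T(\pi) = \kappa(w)$.
\end{lemma}

\begin{proof}
Let $\zeta = \bigl((1,0)(2,0) \cdots (r-1,0)\bigr)^K$. A route from $P$ to $Q$ can exist only if $P \leq Q$. Conversely, if $P \leq Q$, we can pass from $P$ to $Q$ in at most $K$ moves, by always increasing the largest element which is still smaller than the corresponding element of $Q$. Each of the $K$ factors of $\zeta$ allows the next of these moves. Hence, $T(\zeta) = \kappa(\varepsilon)$. If $e_a$ is the $a$-th unit vector, it follows that $T(\zeta \, (1,e_a) \, \zeta) = \kappa(a)$. Longer words are obtained by concatenation.
\end{proof}

Let $\phi$ assign a network to each of $x_1,y_1,\dots,x_r,y_r$, and extend it to words. The coordinates $\lambda(i)$ of all the steps in these $2r$ networks form a finite list of real numbers, the \emph{parameters} of $\phi$. We say that $\phi$ is \emph{generic} if this list is linearly independent over $\Q$.

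\begin{lemma}\label{lem:unique}
Let $\phi$ be generic, and let $w$ be a non-empty word. If there is a route through $\phi(w)$ from $P$ to $Q$, then there is exactly one of greatest weight.
\end{lemma}

\begin{proof}
Write the sets of a route as increasing tuples. A sequence of increasing tuples is a route precisely when, at each time $t$, each coordinate either stays fixed or passes from $g_t$ to $g_t+1$. Given two routes from $P$ to $Q$, form their coordinatewise minimum and maximum at each time. Whenever a coordinate of one of these two sequences changes, it makes the same change as a coordinate of one of the given routes. So, both sequences are routes, and their weights have the same sum as those of the given routes.

If the given routes have greatest weight, then so do their minimum and maximum. By genericity, each parameter then occurs equally often in the weights of the minimum and of the maximum. In particular, these two routes have the same value of $\sum_t \sum_{i \in S_t} i$. As one lies coordinatewise below the other, they are equal, and so are the given routes.
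\end{proof}

Next, we turn the question of where the heaviest route moves into linear algebra. From now on, sums and products of matrices over a field are the usual ones. Let $\K$ be the field of fractions of the ring of finite sums $\sum c_e \tau^e$, with $c_e \in \Q$ and $e \in \R$. The degree in $\tau$ extends to $\K$ by $\deg(f/g) = \deg f - \deg g$, with $\deg 0 = -\infty$. Let $\cO$ be the subring of elements of degree at most $0$.

Given a network $(g_1,\lambda_1) \cdots (g_m,\lambda_m)$, let $E_t$ be the $r \times r$ matrix unit with its $1$ in position $(g_t,g_t+1)$, and define matrices over $\K$ by
\begin{gather*}
D_t = \mathrm{diag}(\tau^{\lambda_t(1)}, \dots, \tau^{\lambda_t(r)}), \qquad G_t = (I+E_t)D_t, \\
X_t = (G_1 \cdots G_{t-1}) \, E_t \, (G_1 \cdots G_{t-1})^{-1}.
\end{gather*}

\begin{lemma}\label{lem:linear}
Suppose that the network has a unique heaviest route from $P$ to $Q$, and call a time \emph{idle} if this route does not move at it. If $X_t$ is an $\cO$-linear combination of matrices $X_s$ with $s$ idle, then $t$ is idle.
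\end{lemma}

\begin{proof}
The minor of $(I+\xi E_t)D_t$ with rows $S$ and columns $S'$ is $\tau^{\sum_{i \in S'} \lambda_t(i)}$ if $S'=S$. It is $\xi \tau^{\sum_{i \in S'} \lambda_t(i)}$ if $S'$ arises from $S$ by a move at time $t$, and it is $0$ otherwise. By the Cauchy--Binet formula, the $(P,Q)$ minor of $\prod_t (I+\xi_t E_t)D_t$ is therefore
\begin{equation}\label{eq:minor}
\sum_{\gamma} \tau^{\mathrm{weight}(\gamma)} \prod_{t :\, \gamma \text{ moves at } t} \xi_t ,
\end{equation}
where $\gamma$ runs over the routes from $P$ to $Q$.

Let $G = G_1 \cdots G_m$. For a matrix $X$ over $\K$, let $\ell(X)$ be the coefficient of $\xi$ in the $(P,Q)$ minor of $(I+\xi X)G$. The map $\ell$ is $\K$-linear. Since $E_s^2 = 0$, putting $\xi_s = 1+\xi$, and all the other $\xi_t$ equal to $1$, turns the above product of matrices into $(I+\xi X_s)G$. By \eqref{eq:minor},
\[
\ell(X_s) = \sum_{\gamma \text{ moves at } s} \tau^{\mathrm{weight}(\gamma)}.
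\]
Let $\mu$ be the greatest weight of a route. Then, $\deg \ell(X_s) < \mu$ if $s$ is idle, and $\deg \ell(X_s) = \mu$ otherwise. The hypothesis gives $\deg \ell(X_t) < \mu$.
\end{proof}

The coefficients that we need come from Lagrange interpolation.

\begin{lemma}\label{lem:interpolation}
Let $a_1,\dots,a_k$ be distinct real numbers, and let $b_1,\dots,b_k \in \R$. Let $p \in [1,k]$ and $h \in \N$ be such that $b_p + i a_p \geq 0$ for all $i \in [h,h+k-1]$. Then, there exist $c_h,\dots,c_{h+k-1} \in \cO$ such that, for all $q \in [1,k]$,
\[
\sum_{i=h}^{h+k-1} c_i \, \tau^{b_q + i a_q} = \begin{cases} 1 & \text{if } q=p, \\ 0 & \text{otherwise.} \end{cases}
\]
\end{lemma}

\begin{proof}
Consider the polynomial
\[
F(Z) = \prod_{q \neq p} \frac{Z - \tau^{a_q}}{\tau^{a_p} - \tau^{a_q}} = \sum_{l=0}^{k-1} F_l Z^l,
\]
and put $c_{h+l} = F_l \, \tau^{-b_p - h a_p}$. The sum in the statement is $\tau^{b_q + h a_q - b_p - h a_p} F(\tau^{a_q})$, which has the required value. Each denominator has degree $\max(a_p,a_q)$. So, in each factor of $F$, the coefficient of $Z$ has degree at most $-a_p$, and the constant term has degree at most $0$. Hence, $\deg F_l \leq -l a_p$, and $\deg c_{h+l} \leq -b_p - (h+l)a_p \leq 0$.
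\end{proof}

\begin{proposition}\label{prop:plactic}
For $N = (r-1)(\lfloor r^2/4 \rfloor+2)$, the identity $u_r \approx v_r$ holds in $\plac_r$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:jk}(i) and Lemma~\ref{lem:networks}, it suffices to prove that $T(\phi(u_r)) = T(\phi(v_r))$ for every assignment $\phi$ of networks to the variables. As a function of the parameters, each entry of these matrices is either constantly $-\infty$ or the maximum of finitely many linear forms. Generic parameters are dense, so we may assume that $\phi$ is generic.

Let $w_r$ be either $u_r$ or $v_r$, with nested central factors $w_1,\dots,w_r$. Let $P,Q$ be joined by a route through $\phi(w_r)$, and let $\gamma$ be the heaviest such route, which is unique by Lemma~\ref{lem:unique}. We say that a time \emph{belongs} to a factor of $w_r$ if its step comes from that factor. We claim that every time belonging to the central factor $w_1$ is idle. Given this, $\gamma$ stays at a single set throughout $\phi(w_1)$, so exchanging the two letters of $w_1$ gives a route for the other side of the identity, with the same endpoints and weight. The result then follows, since $w_r$ can be either side.

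Fix a time $t$ belonging to $w_1$. Let $\cM_j$ be the $\cO$-module spanned by the matrices $X_s$ such that $s$ is idle and belongs to the central factor $w_j$. Let $\fn_j$ be the space of $r \times r$ matrices over $\K$ whose $(p,q)$ entry is $0$ whenever $q-p<j$. We construct matrices
\[
Y_j \in \fn_j \cap (X_t + \cM_j), \qquad j = 1,\dots,r.
\]
Since $\fn_r = 0$, this gives $X_t \in \cM_r$, and the claim follows from Lemma~\ref{lem:linear}. Take $Y_1 = X_t$, and suppose that $Y_j$ has been constructed, for some $j<r$.

First, we find copies of $w_j$ in which $\gamma$ does not move. In the expression \eqref{eq:words} for the central factor $w_{j+1}$, number the factors $u_j$ and $v_j$ on each side of $z_j w_j z_j$ by $1,\dots,2N$, from the inside outwards. For $N$ consecutive values of $i$, the factors numbered $i$ on both sides are equal to $w_j$. Divide these values into $K+2$ intervals of size $r-1$. As $\gamma$ has at most $K$ moves, there are two of these intervals, $H$ and $H'$, such that $\gamma$ does not move in any factor, on either side, whose number lies in $H \cup H'$.

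Next, we transport $Y_j$ to these copies. Let $A$ be the product of the matrices $G_s$ over the times preceding the central factor $w_j$. For $i \in H \cup H'$, let $A_{i,1}$ and $A_{i,-1}$ be the corresponding products for the factors numbered $i$ on the right and on the left, respectively. For $\sigma = \pm 1$, put $C_{i,\sigma} = A_{i,\sigma}A^{-1}$. If $s$ belongs to the central factor $w_j$, and $s'$ is the matching time in the copy indexed by $(i,\sigma)$, then $X_{s'} = C_{i,\sigma} X_s C_{i,\sigma}^{-1}$. Now, $Y_j$ is an $\cO$-linear combination of such matrices $X_s$, and every time in the copy is idle. As $C_{i,\sigma}$ is upper triangular, we get
\[
Y_{i,\sigma} := C_{i,\sigma} Y_j C_{i,\sigma}^{-1} \in \fn_j \cap \cM_{j+1}.
\]
Let $\alpha, \beta \in \R^r$ be the sums of the vectors $\lambda$ over the steps of $\phi(w_j)$ and of $\phi(z_j)$, respectively. Since $u_j$ and $v_j$ have the same content, the $p$-th diagonal entry of $C_{i,\sigma}$ is $\tau^{\sigma(\beta(p) + i\alpha(p))}$. For $q \in [1,r-j]$, put
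\[
a_q = \alpha(q) - \alpha(q+j), \qquad b_q = \beta(q) - \beta(q+j).
\]
Then,
\begin{equation}\label{eq:scale}
(Y_{i,\sigma})_{q,q+j} = \tau^{\sigma(b_q + i a_q)} \, (Y_j)_{q,q+j}.
\end{equation}
By genericity, $\alpha(1),\dots,\alpha(r)$ are linearly independent over $\Q$, so the numbers $a_q$ are distinct.

Finally, we clear the $j$-th superdiagonal of $Y_j$. Let $p \in [1,r-j]$. The affine function $i \mapsto b_p + i a_p$ changes sign at most once. Hence, on one of the intervals $H$ and $H'$, and for a suitable sign $\sigma$, we have $\sigma(b_p + i a_p) \geq 0$ throughout. This interval has $r-1 \geq r-j$ elements, so Lemma~\ref{lem:interpolation} applies to the numbers $\sigma a_q$ and $\sigma b_q$, with $k = r-j$. By \eqref{eq:scale}, it yields an $\cO$-linear combination $W_p$ of the matrices $Y_{i,\sigma}$ whose $j$-th superdiagonal agrees with that of $Y_j$ in position $(p,p+j)$, and is $0$ elsewhere. As $W_p \in \fn_j \cap \cM_{j+1}$ and $\cM_j \subseteq \cM_{j+1}$, the matrix
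\[
Y_{j+1} = Y_j - \sum_{p=1}^{r-j} W_p
\]
lies in $\fn_{j+1} \cap (X_t + \cM_{j+1})$, as required.
\end{proof}

\begin{theorem}\label{thm:main}
For $n,r \in \N$, the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $n \leq 2r-1$;
\item $\styl_n \in \Var(UT_r(\T))$;
\item $\styl_n \in \Var(\plac_r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:triangular} shows that (i) implies (ii), and Theorem~\ref{thm:jk}(ii) shows that (ii) implies (iii). Suppose that $n \geq 2r$. The monoid $\plac_r$ satisfies $u_r \approx v_r$, by commutativity if $r=1$, and by Proposition~\ref{prop:plactic} otherwise. By Lemma~\ref{lem:subsequence} and Theorem~\ref{thm:ar}(ii), this identity fails in $\styl_n$, so (iii) does not hold.
\end{proof}

The theorem applies equally to any monoid whose equational theory is $J_n$, such as $U_{n+1}(\T)$ \cite{fenner}, or the Catalan and Kiselman monoids with $n$ generators (see \cite{volkov}). In particular, we have the following:

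\begin{corollary}
The monoid $U_d(\T)$ satisfies all identities of $UT_r(\T)$ if and only if it satisfies all identities of $\plac_r$, and this happens if and only if $d \leq 2r$.
\end{corollary}

We also see that Aird's separation of $\plac_r$ from $UT_{r+1}(\T)$ \cite{aird} is witnessed by finite $\mathcal{J}$-trivial monoids.

\begin{corollary}
Both $\styl_{2r}$ and $\styl_{2r+1}$ lie in $\Var(UT_{r+1}(\T))$, and hence in $\Var(\plac_{r+1})$, but neither lies in $\Var(\plac_r)$.
\end{corollary}

Lastly, a classical argument on subsequences (see \cite[Chapter~6]{lothaire}) raises the lower bound $r+1$ of \cite{cain} on the length of plactic identities.

\begin{corollary}
Both sides of any non-trivial identity of $\plac_r$ or of $UT_r(\T)$ have length at least $4r-2$.
\end{corollary}

\begin{proof}
Such an identity $u \approx v$ lies in $J_{2r-1}$, and its sides have the same content. Write $u = p\,a\,u'$ and $v = p\,b\,v'$, with $a \neq b$. Then, $a^{|p|_a+1} b^{|u|_b-|p|_b}$ is contained in $u$ but not in $v$, while $b^{|p|_b+1} a^{|u|_a-|p|_a}$ is contained in $v$ but not in $u$. Each of these words has length at least $2r$, and their lengths add up to $|u|_a+|u|_b+2 \leq |u|+2$.
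\end{proof}

Notice that Theorem~\ref{thm:main} says that no stylic monoid distinguishes $\Var(\plac_r)$ from $\Var(UT_r(\T))$; it does not decide whether these varieties are equal. We also do not know for which $n$ the monoid $\styl_n$ lies in the variety generated by the full matrix monoid $M_r(\T)$.

\end{document}
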